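\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rigidity of hyperboloidal initial data sets]{A short proof of rigidity for hyperboloidal initial data sets with vanishing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

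\begin{document}

\begin{abstract}
A gravitating system of zero mass is expected to be empty or to consist of radiation. Hirsch, Jang and Zhang proved that for asymptotically hyperboloidal spin initial data sets only the first possibility occurs: the data embed into Minkowski spacetime. We give a short proof of their theorem, in every dimension $n\ge3$ and for every decay rate $q>n/2$. Witten's spinors reduce the curvature to a family of Codazzi tensors on $\R^{n-1}$ with nonnegative trace. These are integrable because horoballs have small volume growth, and they vanish because their Fourier transforms are continuous at the origin.
\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem says that an isolated system obeying the dominant energy condition has $E\ge|P|$, where $(E,P)$ is its energy-momentum vector. The rigidity problem is to describe the systems with $E=|P|$, that is, with vanishing mass. For asymptotically flat initial data the answer includes nontrivial $pp$-waves \cite{HL24,HZ24,HH25}. This paper concerns \emph{asymptotically hyperboloidal} data $(M^n,g,k)$, which are modelled on the unit hyperboloid in Minkowski spacetime $\R^{n,1}$.

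In this setting the inequality was obtained from Witten's method \cite{Wit81} in \cite{Wan01,CH03} for $k=g$ and in \cite{CJL04,Zha04} for general $k$. Proofs without spinors are given in \cite{Sak21,HKLZ26}. Null Bondi momentum in four spacetime dimensions was studied by Ashtekar and Horowitz \cite{AH82}, and rigidity for $k=g$ was proved in \cite{Wan01,CH03,HJM20}. The general spin case is the following theorem.

\begin{theorem}[Hirsch--Jang--Zhang \cite{HJZ25}]\label{T:main}
Let $(M^n,g,k)$, $n\ge3$, be an asymptotically hyperboloidal spin initial data set of decay rate $q>\frac n2$ which satisfies the dominant energy condition. If the mass of one of its ends vanishes, then $(M,g)$ embeds isometrically into $\R^{n,1}$, as an entire spacelike graph with second fundamental form $k$.
\end{theorem}

Definition \ref{D:AH} below includes all the $C^{2,a}_{-q}$ data of \cite{HJZ25}; we do not use the H\"older bounds.

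To our knowledge, \cite{HJZ25} contains the only earlier proof, and the recent paper \cite{HKLZ26} quotes it for the equality case. That proof reconstructs a $pp$-wave metric $2\,du\,d\tau+F\,du^2+|dy|^2$ from the data and applies the maximum principle to $F$. Since $F$ depends on the choice of coordinates, its asymptotics are hard to control. The argument needs harmonic coordinates on each level set of $u$, weighted Schauder estimates for them and for their $u$-derivatives, and an expansion of a potential for the shift. It also uses Reeb's stability theorem and several computations from \cite{HZ24}.

Our idea is to work with the curvature and never to construct $F$. There are three steps.
\begin{enumerate}
\item Witten's argument, run on the universal cover, shows that $M$ is simply connected and that half of all spinors are parallel.
\item The parallel spinors yield a function $u$ and $n-1$ commuting orthonormal vector fields tangent to its level sets. In the resulting coordinates $(u,y)$ the curvature is a symmetric matrix $Q$ with $\partial_\gamma Q_{\alpha\beta}=\partial_\beta Q_{\alpha\gamma}$ and $\tr Q\ge0$.
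\item Near infinity, a slab $\{c_1\le u\le c_2\}$ lies in a horoball, where the curvature is integrable. An elementary Fourier argument gives $Q=0$.
\end{enumerate}
The last step uses the coordinates only through their volume form, so their asymptotics are never needed. No differential equation other than ODEs is solved after the first step, and no spacetime is constructed.

Several ingredients come from earlier work. The null vector field and the function $u$ appear in \cite{BC96,HZ24,HJZ25}. Lemma \ref{L:ray} and its use to exclude further ends are adapted from \cite{HJZ25}, as is the insight that hyperbolic decay is unusually strong along horospheres. Passing to a cover is a standard device. Flatness of $K^\perp/K$ for a parallel null vector $K$ is a known description of $pp$-waves, and frames of this bundle are used to find global coordinates in \cite{LS16}. Chow \cite{Cho26} recently used the spinors annihilated by $K$ in a quasilocal rigidity problem. Lemma \ref{L:Liouville} is a version of the classical fact that an integrable function with integrable Riesz transforms has mean zero \cite{Ste70}. The new point is that integrability of the curvature, combined with this lemma, replaces the asymptotic analysis of \cite{HJZ25}.

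Section \ref{S:prelim} fixes the notation, and Section \ref{S:rigidity} proves Theorem \ref{T:main}. Appendix \ref{A:Witten} contains the standard Witten argument in the form we need, so that no result of \cite{HJZ25} or \cite{HZ24} is assumed.

\section{Definitions and prerequisites}\label{S:prelim}

\subsection{Horoballs in hyperbolic space}

Parametrize the hyperboloid $\Hn\subset\R^{n,1}$ by $t=\cosh s$ and $x=r\theta$, where $r=\sinh s$ and $\theta\in S^{n-1}$. Its metric is $b=ds^2+r^2g_{S^{n-1}}$, with connection $\mathring\nabla$. Put $\theta_*=(0,\dots,0,1)$ and
\begin{equation}\label{eq:v}
v=t-x_n=e^{-s}+\tfrac12\,r\,|\theta-\theta_*|^2.
\end{equation}
Then $0<v\le e^s$, and $e^{-s}v$ is nonincreasing in $s$. The sets $\{v\le c\}$ are horoballs.

\begin{lemma}\label{L:horoball}
On a horoball $\{v\le c\}$ we have $\theta\to\theta_*$ as $s\to\infty$, and $e^{-qs}$ is integrable for every $q>\frac{n-1}2$.
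\end{lemma}

\begin{proof}
By \eqref{eq:v}, $|\theta-\theta_*|^2\le 2c/r$ on the horoball. So it meets the sphere of radius $s$ in a set of area $O(r^{n-1}r^{-(n-1)/2})=O(e^{(n-1)s/2})$.
\end{proof}

\subsection{Asymptotically hyperboloidal initial data sets}

An \emph{initial data set} is a connected complete Riemannian manifold $(M^n,g)$ without boundary, together with a symmetric $2$-tensor $k$. We only require $g\in C^2$ and $k\in C^1$. The \emph{dominant energy condition} is $\mu\ge|J|$, where
\[
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\Div k-d\tr k.
\]

\begin{definition}\label{D:AH}
An \emph{asymptotically hyperboloidal end} of decay rate $q>\frac n2$ is a closed domain $\Mext\subset M$, identified by a diffeomorphism with $\{s\ge s_0\}\subset\Hn$ for some $s_0>0$, on which $h=g-b$ and $\eta=k-g$ satisfy
\[
|h|+|\mathring\nabla h|+|\mathring\nabla^2h|+|\eta|+|\mathring\nabla\eta|=O(r^{-q}),\qquad r\mu,\ r|J|\in L^1 .
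\]
The data set is \emph{asymptotically hyperboloidal} if $M$ is the union of a compact set and finitely many disjoint ends of this kind.
\end{definition}

For such an end, let $\pi=h+2\eta$. For $V\in\operatorname{span}\{t,x_1,\dots,x_n\}$ set
\[
\mathcal H(V)=\lim_{s\to\infty}\int_{\{s\}\times S^{n-1}}\Big[V(\Div_bh-d\tr_bh)+(\tr_b\pi)\,dV-\pi(\mathring\nabla V,\cdot)\Big](\partial_s)\,dA_b .
\]
The energy and momentum of the end are $E=\mathcal H(t)$ and $P_i=\mathcal H(x_i)$. Its mass vanishes if $E^2=|P|^2$.

\subsection{Spacetime vectors and spinors}

Let $\T=TM\oplus\R e_0$ carry the Lorentzian product $\langle\cdot,\cdot\rangle$ which extends $g$ and makes $e_0$ a unit timelike normal. For tangent fields $Y,Z$, the formulas
\[
\tn_YZ=\nabla_YZ+k(Y,Z)e_0,\qquad \tn_Ye_0=k(Y)
\]
define a metric connection on $\T$ with $\tn_YZ-\tn_ZY=[Y,Z]$. Let $\tR$ be its curvature. On tangent vectors we have the Gauss equation
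\begin{align*}
G(Y,Y',Z,Z')&:=\langle\tR(Y,Y')Z,Z'\rangle\\
&\phantom{:}=\langle R(Y,Y')Z,Z'\rangle+k(Y',Z)k(Y,Z')-k(Y,Z)k(Y',Z').
\end{align*}
Thus $G$ has the symmetries of a Riemann tensor, and it vanishes for $(\Hn,b,b)$. For an orthonormal frame $e_1,\dots,e_n$ of $TM$ we get
\begin{equation}\label{eq:G}
\sum_{i,j}G(e_i,e_j,e_j,e_i)=2\mu,\qquad\text{and}\qquad |G|=O(r^{-q})\ \text{ on each end}.
\end{equation}

Let $M$ be spin with spinor bundle $\mathcal S$, and let $\Sb=\mathcal S\oplus\mathcal S$ with its Hermitian product $(\cdot,\cdot)$. The rules $e_0(\phi_1,\phi_2)=(\phi_2,\phi_1)$ and $Y(\phi_1,\phi_2)=(Y\phi_1,-Y\phi_2)$ for $Y\in TM$ define a Clifford action of $\T$, with $ZZ'+Z'Z=-2\langle Z,Z'\rangle$. Here $e_0$ is self-adjoint and tangent vectors are skew-adjoint. The connection on $\T$ lifts to
\[
\tn_Y\psi=\nabla_Y\psi+\tfrac12k(Y)e_0\psi .
\]
It is compatible with Clifford multiplication and preserves the form $(e_0\,\cdot\,,\cdot)$. From now on \emph{parallel} refers to $\tn$. Parallel sections are $C^2$, and they vanish either everywhere or nowhere.

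We recall two algebraic facts. First, a spinor $\psi$ has a current $K_\psi\in\T$, defined by $\langle K_\psi,Z\rangle=-(e_0Z\psi,\psi)$. It has the form $K_\psi=Ne_0-X$ with $X\in TM$ and $|X|\le N=|\psi|^2$. If $\psi$ is parallel, so is $K_\psi$, which means that
\begin{equation}\label{eq:XN}
\nabla X=Nk,\qquad dN=k(X,\cdot).
\end{equation}
Second, the kernel of Clifford multiplication by a nonzero null vector $N(e_0-\nu)$ has half the dimension of the fibre of $\Sb$. Indeed, it is the $+1$ eigenspace of the involution $e_0\nu$, which anticommutes with $e_0$.

\subsection{Model spinors and Witten's theorem}

For $(\Hn,b,b)$ the bundle $\T$ is the trivial flat bundle $\Hn\times\R^{n,1}$, and $e_0$ is the position vector. So $\Sb$ is spanned by parallel spinors, which we call \emph{model spinors}. The constant null vector $K_0=\partial_t+\partial_{x_n}$ satisfies $\langle K_0,e_0\rangle=-v$. Let $\mathcal P_0$ be the space of model spinors annihilated by $K_0$. For $\sigma\in\mathcal P_0$, the current $K_\sigma$ is constant, causal and orthogonal to $K_0$, hence a multiple of $K_0$. Therefore
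\begin{equation}\label{eq:P0}
\dim\mathcal P_0=\tfrac12\operatorname{rank}\Sb,\qquad |\sigma|^2=\mathrm{const}\cdot v\quad\text{for }\sigma\in\mathcal P_0 .
\end{equation}

On an end, let $A$ be the positive $b$-symmetric endomorphism with $g(A\,\cdot,A\,\cdot)=b$. Since the end is simply connected, $A$ identifies the spinor bundles of $b$ and $g$ isometrically. We use this to regard a model spinor $\sigma$ as a spinor on the end. The two connections differ by $O(r^{-q})$, so
\begin{equation}\label{eq:sigma}
|\tn\sigma|\le Cr^{-q}|\sigma| .
\end{equation}

The next statement is the equality case of Witten's argument. It is proved in Appendix \ref{A:Witten}. Note that it allows $M\setminus\Mext$ to be noncompact.

\begin{proposition}\label{P:Witten}
Let $(M^n,g,k)$, $n\ge3$, be a spin initial data set satisfying the dominant energy condition, and let $\Mext$ be an asymptotically hyperboloidal end. If $\sigma$ is a model spinor with $\mathcal H(|\sigma|^2)=0$, then there is a parallel spinor $\psi$ on $M$ with $\psi-\sigma\in L^2(\Mext)$. Moreover, $\psi$ is square integrable on every asymptotically hyperboloidal end disjoint from $\Mext$.
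\end{proposition}

\section{Rigidity}\label{S:rigidity}

Let $(M,g,k)$ be as in Theorem \ref{T:main}, and let $\Mext$ be an end with $E^2=|P|^2$. After rotating the chart we have $E=P_n$, that is, $\mathcal H(v)=0$. By \eqref{eq:P0}, Proposition \ref{P:Witten} applies to every $\sigma\in\mathcal P_0$.

\subsection{Decay along rays}

The first lemma holds on any asymptotically hyperboloidal end, whatever its mass.

\begin{lemma}\label{L:ray}
Parallel transport of spinors between $(s,\theta)$ and $(\tau,\theta)$ along the radial ray has norm at most $Ce^{|\tau-s|/2}$. If $\zeta$ is a $C^1$ spinor which is square integrable on the end, then for almost every $\theta$ and all $s\ge s_0$,
\begin{equation}\label{eq:ray}
|\zeta(s,\theta)|\le C\int_s^\infty e^{(\tau-s)/2}\,|\tn\zeta(\tau,\theta)|\,d\tau .
\end{equation}
In particular, a parallel spinor which is square integrable on an end is zero.
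\end{lemma}

\begin{proof}
A spinor $\phi$ that is parallel along the ray satisfies $\big|\partial_s|\phi|^2\big|\le(1+Ce^{-qs})|\phi|^2$. This gives the first claim. Variation of constants then yields, for $T>s$,
\[
|\zeta(s,\theta)|\le Ce^{(T-s)/2}|\zeta(T,\theta)|+C\int_s^Te^{(\tau-s)/2}|\tn\zeta(\tau,\theta)|\,d\tau .
\]
For almost every $\theta$ the function $e^{(n-1)T}|\zeta(T,\theta)|^2$ is integrable in $T$. So the first term on the right tends to zero along a sequence $T\to\infty$.
\end{proof}

\subsection{Topology and the null vector}

\begin{lemma}\label{L:top}
The manifold $M$ is simply connected, and $\Mext$ is its only end.
\end{lemma}

\begin{proof}
Each end of $M$ is simply connected, so it lifts to $|\pi_1(M)|$ disjoint copies in the universal cover. Apply Proposition \ref{P:Witten} on the cover, to one copy of $\Mext$ and some $0\ne\sigma\in\mathcal P_0$. The resulting parallel spinor is nonzero because $\sigma\notin L^2$, and it is square integrable on all other copies of all ends. By Lemma \ref{L:ray} there are no other copies.
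\end{proof}

\begin{lemma}\label{L:K}
There is a parallel null section $K=N(e_0-\nu)$ of $\T$, with $N>0$ and $\nu$ a unit tangent field, such that $C^{-1}v\le N\le Cv$ on $\Mext$. The subbundle $\ker K\subset\Sb$ is spanned by parallel spinors.
\end{lemma}

\begin{proof}
Choose a basis $\{\sigma_j\}$ of $\mathcal P_0$, and let $\psi_j$ be the parallel spinors given by Proposition \ref{P:Witten}. Apply \eqref{eq:ray} to $\psi_j-\sigma_j$. Using \eqref{eq:sigma}, $v(\tau,\theta)\le e^{\tau-s}v(s,\theta)$ and $q>1$, we find
\[
|\psi_j-\sigma_j|\le Cv^{1/2}\int_s^\infty e^{\tau-s}e^{-q\tau}\,d\tau\le Ce^{-qs}v^{1/2}.
\]
By continuity this holds on all of $\Mext$. In view of \eqref{eq:P0}, the $\psi_j$ are linearly independent and each $|\psi_j|^2$ is comparable to $v$.

Let $K=K_{\psi_1}$ and $N=|\psi_1|^2$. The spinor $K\psi_j$ is parallel. On the ray $\theta=\theta_*$, where $v=e^{-s}$, it satisfies $|K\psi_j|\le2N|\psi_j|\le Ce^{-3s/2}$. By Lemma \ref{L:ray}, a nonzero parallel spinor cannot decay faster than $e^{-s/2}$. Hence $K\psi_j=0$ for all $j$. Since $KK=-\langle K,K\rangle$, the vector $K$ is null. The $\psi_j$ span $\ker K$ by counting dimensions.
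\end{proof}

By \eqref{eq:XN}, the $1$-form dual to $X=N\nu$ is closed. Lemma \ref{L:top} gives a function $u$ on $M$ with $\nabla u=N\nu$. A \emph{slab} is a set $\{c_1\le u\le c_2\}$ with $0<c_1<c_2<\infty$.

\begin{lemma}\label{L:slab}
After adding a constant to $u$, we have $u>0$. On each slab, $N$ has a positive lower bound and $|G|$ is integrable.
\end{lemma}

\begin{proof}
By \eqref{eq:XN}, on $\Mext$ we have $|d(N-u)|=|\eta(X,\cdot)|\le Ce^{(1-q)s}$. So $u-N$ is bounded, and as $s\to\infty$ it converges uniformly to a continuous function of $\theta$. Normalize $u$ so that this limit vanishes at $\theta_*$.

On a set $\{u\le c\}$ the function $N$ is bounded, and hence so is $v$. Thus the part of this set in $\Mext$ lies in a horoball. Lemma \ref{L:horoball} and \eqref{eq:G} show that $|G|$ is integrable on $\{u\le c\}$, and that
\[
u-N\to0\quad\text{at infinity in }\{u\le c\}.
\]
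So $N\ge c_1/2$ outside a compact subset of the slab, which gives the lower bound. Also, for $c<0$ the set $\{u\le c\}$ is compact, because $u-N<c$ there. It must be empty, since $u$ has no critical point. Thus $u\ge0$, and $u>0$ for the same reason.
\end{proof}

\subsection{The curvature as a Codazzi tensor}

Greek indices run from $1$ to $n-1$. Note that $K^\perp=\nu^\perp\oplus\R K$, where $\nu^\perp\subset TM$ is the tangent bundle of the level sets of $u$.

\begin{lemma}\label{L:frame}
There are a global orthonormal frame $\{W_\alpha\}$ of $\nu^\perp$ and $1$-forms $\omega_\alpha$ such that
\begin{equation}\label{eq:frame}
\tn W_\alpha=\omega_\alpha\otimes K,\qquad \tR(\cdot,\cdot)W_\alpha=d\omega_\alpha\otimes K,\qquad [W_\alpha,W_\beta]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\in K^\perp$ and $0\ne\psi\in\ker K$. Since $Z$ anticommutes with $K$, also $Z\psi\in\ker K$. By Lemma \ref{L:K} the curvature of $\Sb$ vanishes on $\ker K$. So for $Z'=\tR(Y,Y')Z$ we get
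\[
Z'\psi=\tR(Y,Y')(Z\psi)-Z\tR(Y,Y')\psi=0 ,
\]
and therefore $\langle Z',Z'\rangle=0$. As $K$ is parallel, $Z'$ lies in $K^\perp$, whose only null vectors are the multiples of $K$.

This shows that the induced metric connection on $K^\perp/\R K\cong\nu^\perp$ is flat. Since $M$ is simply connected, it has a global parallel orthonormal frame $\{W_\alpha\}$. This is the first identity, and the second follows by differentiating. Finally, $[W_\alpha,W_\beta]=\tn_{W_\alpha}W_\beta-\tn_{W_\beta}W_\alpha$ is both tangent to $M$ and a multiple of $K$, so it is zero.
\end{proof}

\begin{lemma}\label{L:coord}
There are global coordinates $(u,y):M\to(0,\infty)\times\R^{n-1}$ with $\partial_{y_\alpha}=W_\alpha$. In these coordinates the volume form of $g$ is $N^{-1}du\,dy$.
\end{lemma}

\begin{proof}
The vector field $\nu/N$ increases $u$ at unit rate, and it is bounded on each slab. By completeness, its flow identifies $M$ with $(0,\infty)\times\{u=c\}$ for any $c>0$. So every level set is connected and simply connected.

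The $W_\alpha$ are commuting unit fields on a complete manifold, so they generate an action $(y,p)\mapsto y\cdot p$ of $\R^{n-1}$. The orbits are open subsets of the level sets, hence equal to them. Thus each level set is a quotient of $\R^{n-1}$ by a discrete subgroup, and this subgroup is trivial by simple connectivity.

Fix an integral curve $p(c)$ of $\nu/N$ with $u(p(c))=c$. Then $(c,y)\mapsto y\cdot p(c)$ is a bijection onto $M$. In these coordinates $\partial_{y_\alpha}=W_\alpha$ and $\partial_u\equiv\nu/N$ modulo $\nu^\perp$. So the map is a diffeomorphism, and the volume form is as claimed.
\end{proof}

\begin{proposition}\label{P:Codazzi}
The symmetric matrix $Q_{\alpha\beta}=N^{-2}G(W_\alpha,\nu,\nu,W_\beta)$ satisfies
\[
d\omega_\alpha=\sum_\beta Q_{\alpha\beta}\,dy_\beta\wedge du,\qquad \tr Q=N^{-2}\mu\ge0,\qquad \partial_\gamma Q_{\alpha\beta}=\partial_\beta Q_{\alpha\gamma},
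\]
the last identity in the sense of distributions. On each slab, $Q$ is integrable with respect to $du\,dy$.
\end{proposition}

\begin{proof}
Since $\langle K,W_\beta\rangle=0$ and $\langle K,\nu\rangle=-N$, equation \eqref{eq:frame} gives
\[
G(\cdot,\cdot,W_\alpha,W_\beta)=0,\qquad G(\cdot,\cdot,\nu,W_\alpha)=N\,d\omega_\alpha .
\]
By the pair symmetry of $G$, it follows that $d\omega_\alpha(W_\beta,W_\gamma)=0$ and $d\omega_\alpha(W_\beta,\nu/N)=Q_{\alpha\beta}$. This is the first identity, and the second follows from \eqref{eq:G}. The fields $W_\alpha$ and the coordinates are $C^2$, so $\omega_\alpha$ is $C^1$ in these coordinates. The third identity is then $dd\omega_\alpha=0$. Finally, $|Q|\,du\,dy\le CN^{-1}|G|\,d\mathrm{vol}_g$, and Lemma \ref{L:slab} applies.
\end{proof}

\subsection{A Liouville lemma and the embedding}

\begin{lemma}\label{L:Liouville}
Let $d\ge2$, and let $B\in L^1(\R^d)$ be a field of real symmetric $d\times d$ matrices. If $\tr B\ge0$ and $\partial_\gamma B_{\alpha\beta}=\partial_\beta B_{\alpha\gamma}$ in the sense of distributions, then $B=0$.
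\end{lemma}

\begin{proof}
The Fourier transform $\hat B$ is continuous and satisfies $\xi_\gamma\hat B_{\alpha\beta}=\xi_\beta\hat B_{\alpha\gamma}$. Using this twice, together with symmetry, we obtain
\begin{equation}\label{eq:Fourier}
|\xi|^2\hat B_{\alpha\beta}=\xi_\beta\sum_\gamma\xi_\gamma\hat B_{\gamma\alpha}=\xi_\alpha\xi_\beta\tr\hat B .
\end{equation}
Hence $\hat B_{11}=\tr\hat B$ on the $\xi_1$-axis and $\hat B_{11}=0$ on the $\xi_2$-axis, away from the origin. Letting $\xi\to0$ gives $\int\tr B=\tr\hat B(0)=0$. So $\tr B=0$, and \eqref{eq:Fourier} yields $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f\in C_c^\infty((0,\infty))$ be nonnegative. By Proposition \ref{P:Codazzi}, Lemma \ref{L:Liouville} applies to $B(y)=\int f(u)Q(u,y)\,du$, so $B=0$. As $f$ is arbitrary and $Q$ is continuous, $Q=0$. Thus $d\omega_\alpha=0$, and by \eqref{eq:frame} each $\tR(Y,Y')$ vanishes on the hyperplane $K^\perp$. A skew-adjoint map which vanishes on a hyperplane is zero, so $\T$ is flat.

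Since $M$ is simply connected, there is a parallel isometry $\T\cong M\times\R^{n,1}$. The inclusion $TM\subset\T$ becomes an $\R^{n,1}$-valued $1$-form, which is closed because $\tn_YZ-\tn_ZY=[Y,Z]$. Its primitive $\iota:M\to\R^{n,1}$ is an isometric immersion with unit normal $e_0$ and second fundamental form $k$. The spatial part of $\iota$ is a local diffeomorphism $M\to\R^n$ which does not decrease lengths. As $g$ is complete, it is a covering map, and hence a diffeomorphism. So $\iota$ is an embedding onto an entire graph.
\end{proof}

\begin{remark}
Integrability is what excludes $pp$-waves. For $d=n-1\ge3$, the Hessian of $-(1+|y|^2)^{(2-d)/2}$ is a Codazzi tensor with positive trace. It decays like $|y|^{-d}$, and so just fails to be integrable. Along a horosphere $r$ grows like $|y|^2$, so this decay corresponds to the borderline rate $q=\frac{n-1}2$ of Lemma \ref{L:horoball}.
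\end{remark}

\appendix

\section{Witten's argument for a hyperboloidal end}\label{A:Witten}

We prove Proposition \ref{P:Witten}. The argument is standard; compare \cite{CH03,Mae06}, the appendix of \cite{HJZ25}, and \cite{BC05} for the analysis on complete manifolds. From Section \ref{S:rigidity} we use only Lemma \ref{L:ray}.

The operator $\tD=\sum_{i=1}^n e_i\tn_i$ is elliptic and formally self-adjoint. We quote Witten's identity \cite{Wit81,PT82,BC05}: on a compact domain $\Omega$ with outer unit normal $e_1$,
\begin{equation}\label{eq:SLW}
\int_\Omega|\tn\psi|^2-|\tD\psi|^2+\tfrac12\big((\mu+Je_0)\psi,\psi\big)=\int_{\partial\Omega}\operatorname{Re}\sum_{i\ge2}(e_1e_i\tn_i\psi,\psi).
\end{equation}
The dominant energy condition makes the third term on the left nonnegative.

\subsection{The boundary term}

Let $\sigma$ be a model spinor and $V=|\sigma|^2$. Then $V=O(r)$, and $V_i:=dV(A^{-1}e_i)=-(e_ie_0\sigma,\sigma)$. We have $A=\mathrm{Id}-\frac12h+O(r^{-2q})$, and the same holds after one derivative. So, up to $O(r^{-2q})$, the connection forms $g(\nabla_{e_i}e_j,e_l)$ exceed those of $b$ in the frame $\{A^{-1}e_j\}$ by $\frac12(h_{il;j}-h_{ij;l})$, and $k-A=\frac12\pi$. Since $\sigma$ is parallel for $(b,b)$,
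\[
\tn_i\sigma=\frac18\sum_{j,l}(h_{il;j}-h_{ij;l})\,e_je_l\sigma+\frac14\sum_j\pi_{ij}\,e_je_0\sigma+O(r^{-2q}|\sigma|).
\]
Insert this into the boundary integrand of \eqref{eq:SLW} on a coordinate sphere. In the first sum, products of four distinct vectors cancel by the symmetry of $h$, and products of two distinct vectors are skew-adjoint. Only the terms with $\{j,l\}=\{1,i\}$ contribute. In the second sum, the terms with $j\notin\{1,i\}$ cancel by the symmetry of $\pi$. The integrand is therefore
\[
\frac14\sum_{i\ge2}\Big[V(h_{1i;i}-h_{ii;1})+\pi_{ii}V_1-\pi_{1i}V_i\Big]+O(r^{1-2q}).
\]
Up to another error $O(r^{1-2q})$, this is a quarter of the integrand of $\mathcal H(V)$. As $q>\frac n2$, the errors do not contribute in the limit.

Let $\chi$ be a cutoff function supported in the interior of $\Mext$ and equal to $1$ near infinity. By \eqref{eq:sigma}, $\tn(\chi\sigma)\in L^2$. For every compactly supported $H^1$ spinor $\phi$, identity \eqref{eq:SLW} now gives
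\begin{equation}\label{eq:ineq}
\|\tn(\chi\sigma+\phi)\|_{L^2}^2\le\|\tD(\chi\sigma+\phi)\|_{L^2}^2+\tfrac14\mathcal H(|\sigma|^2).
\end{equation}

\subsection{Existence of the parallel spinor}

We first show that the spinors $\tD\phi$, with $\phi\in C^2_c$, are dense in $L^2$. Suppose that $\Phi\in L^2$ is orthogonal to all of them. By elliptic regularity, $\Phi\in H^1_{\mathrm{loc}}$ and $\tD\Phi=0$. Completeness provides compactly supported cutoffs $f_j$, equal to $1$ on an exhaustion of $M$, with $|df_j|\le1/j$. Inequality \eqref{eq:ineq} with $\sigma=0$ gives $\|\tn(f_j\Phi)\|_{L^2}\le\|\Phi\|_{L^2}/j$. So $\Phi$ is parallel, and $\Phi=0$ by Lemma \ref{L:ray}.

Now let $\mathcal H(|\sigma|^2)=0$. By density we can choose $\psi_j=\chi\sigma+\phi_j$, with $\phi_j\in C^2_c$, such that $\tD\psi_j\to0$ in $L^2$. By \eqref{eq:ineq}, also $\tn\psi_j\to0$ in $L^2$.

Multiply \eqref{eq:ray} by $e^{(n-1)s/2}$ and apply Young's inequality with the kernel $e^{-(n-2)(\tau-s)/2}$. This gives $\|\zeta\|_{L^2}\le C\|\tn\zeta\|_{L^2}$ on every asymptotically hyperboloidal end. Taking $\zeta=\phi_j-\phi_l$, we see that $\phi_j$ converges in $L^2$ on each such end.

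Finally, let $U$ be a connected precompact smooth domain meeting the interior of $\Mext$. Then
\[
\|\zeta\|_{H^1(U)}\le C_U\big(\|\tn\zeta\|_{L^2(U)}+\|\zeta\|_{L^2(U\cap\Mext)}\big).
\]
This follows from Rellich's theorem, because a parallel spinor on $U$ which vanishes on an open set is zero. Hence $\psi_j$ converges in $H^1_{\mathrm{loc}}(M)$ to a parallel spinor $\psi$, and $\psi-\chi\sigma$ is square integrable on each asymptotically hyperboloidal end. This proves Proposition \ref{P:Witten}. \qed

\end{document}
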